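# Calibre (ω₁, ω) does not force metrizability: counterexamples on P-bases and P-diagonals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct in ZFC a directed set P of calibre (ω₁, ω) and an uncountable compact scattered space of height ω with a P-base. This answers a question of Dow and Feng, and the height is optimal. The construction also gives a first countable non-metrizable compact space with a P-diagonal. Finally, assuming a single instance of the Singular Cardinal Hypothesis, we construct a compact space X and a metric space M such that X has an M-diagonal and w(X) > w(M). Under that hypothesis, this answers a problem of Guerrero Sánchez.

## 1. Problems and results

All spaces are Hausdorff. We write 𝒦(X) for the compact subsets of X ordered by inclusion, Δ for the diagonal of X², and w and t for weight and tightness. The α-th Cantor–Bendixson derivative of X is X^(α). The *height* of a scattered space is the supremum of the Cantor–Bendixson ranks of its points.

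Let P be a directed set.

- P has *calibre (ω₁, ω)* if every uncountable subset of P has an infinite bounded subset.
- X has a *P-base* if each point has a neighbourhood base {U_p : p ∈ P} with U_q ⊆ U_p whenever p ≤ q.
- X has a *P-diagonal* if X² ∖ Δ is the union of compact sets F_p (p ∈ P) with F_p ⊆ F_q whenever p ≤ q.

For a space M, a 𝒦(M)-diagonal is called an *M-diagonal*.

**Problem 1.** Let X be a compact scattered space of countable height with a P-base, where P has calibre (ω₁, ω). Must X be countable?

Dow and Feng [5, §4] asked this under 𝔟 = ω₁. It is also Question 3.3 of [8], and Feng and Gartside [9] single it out as an outstanding question. The answer is known to be positive in these cases:

- X has finite height ([5], extending Banakh's result [1] for P = ω^ω);
- P has calibre ω₁ [5];
- X is hereditarily meta-Lindelöf [9, §3.3].

**Problem 2.** Must a compact space with a P-diagonal be metrizable if P has calibre (ω₁, ω)?

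Gartside and Morgan [11] proved this when the sets F_p are cofinal in 𝒦(X² ∖ Δ). Whether cofinality can be dropped is recorded as open in [7, §1]. They also gave a counterexample under the weaker assumption that every uncountable subset of X² ∖ Δ has an infinite relatively compact subset.

Answering questions of Cascales, Orihuela and Tkachuk [3], positive results were obtained for P = ω^ω by Dow and Hart [6], for P = 𝒦(ℚ) by Feng [7], and for P = 𝒦(M) with M separable metrizable by Guerrero Sánchez [12].

**Problem 3** ([12, Problem 4.1]; see [9, §4.1]). If a compact space X has an M-diagonal for an infinite metric space M, is w(X) ≤ w(M)?

Besides the separable case, this is known when the sets F_p are cofinal in 𝒦(X² ∖ Δ), by Feng and Gartside [9].

Our main theorem settles Problems 1 and 2 negatively in ZFC.

**Theorem A.** There is a locally compact space Z, obtained by refining the topology of the Cantor set 2^ω, such that:

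1. every compact subset of Z is countable and has finite height;
2. 𝒦(Z) has calibre (ω₁, ω).

**Corollary B.** There is a directed set P of calibre (ω₁, ω) for which there exist:

1. a compact scattered space of height ω and cardinality 𝔠 with a P-base;
2. a first countable non-metrizable compact space with a P-diagonal.

By the finite-height theorem of Dow and Feng, the height ω is the least possible.

**Theorem C.** Let κ be an uncountable strong limit cardinal with cf κ = ω and 2^κ = κ⁺. There are a metric space M of weight κ and a compact space X with an M-diagonal such that w(X) ≥ t(X) > κ.

Such a κ exists under GCH. It also exists if 0^# does not exist (Jensen), and if there is a strongly compact cardinal (Solovay). So a positive answer to Problem 3 is unprovable in ZFC, even with tightness in place of weight. We do not obtain a counterexample to Problem 3 in ZFC alone.

**Method.** We start from an argument of Banakh and Gabriyelyan [2, §4], who study calibre (ω₁, ω) under the name P^{ω₁}_ω. An uncountable family of compact subsets of a separable metric space contains a convergent sequence, and the union of that sequence with its limit is compact.

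We build a non-Lindelöf topology in which this argument still works. We parametrize compact sets by the Polish function spaces C_k((ω+1)^m, 2^ω). By the exponential law, used in [2, §2] to prove closure under function spaces, a convergent sequence of such maps is a single map on (ω+1)^{m+1}. This keeps all heights finite. The transfinite refinement of the topology follows the pattern of van Douwen's constructions [4], with sequences of compact sets in place of sequences of points.

Theorem C uses a separate construction.

## 2. Proof of Theorem A

Give 2^ω the metric d(x,y) = 2^{−min{i : x(i) ≠ y(i)}} for x ≠ y.

### 2.1. Coherent families

Let 𝒲 be a family of countable compact subsets of 2^ω, each of finite height. Call 𝒲 *coherent* if W ∩ W′ is relatively open in both W and W′ for all W, W′ ∈ 𝒲.

Topologize Z = Z(𝒲) = ⋃𝒲 by declaring O open if O ∩ W is open in W for each W ∈ 𝒲. This refines the topology inherited from 2^ω. By coherence, every relatively open subset of a member of 𝒲 is open in Z. So each W ∈ 𝒲 is a compact open subspace of Z and keeps its usual topology. This has three consequences.

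- Z has a base of countable compact open sets. On each compact subset of Z, the two topologies agree.
- The open sets Z_r = Z ∖ Z^(r+1), for r < ω, increase and cover Z. Thus each compact subset of Z is countable, lies in some Z_r, and has finite height.
- If 𝒲 ⊆ 𝒲′ are coherent, then Z(𝒲) is an open subspace of Z(𝒲′). In particular, ranks of points do not change.

### 2.2. Codes

Let S_m = (ω+1)^m for m ≥ 1. Every nonempty countable compact space of finite height is a continuous image of some S_m. Indeed, by the Mazurkiewicz–Sierpiński classification it embeds in some ordinal space ω^m + 1, which is homeomorphic to S_m. A nonempty closed subset of a zero-dimensional compact metric space is a retract of it.

Conversely, if N is a continuous image of a closed subset of S_m, then N^(m+1) = ∅. This follows by iterating the inclusion (h[L])′ ⊆ h[L′], which holds for a continuous map h on a compact space L.

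Let ℬ_m be the countable set of clopen subsets of S_m, with the discrete topology. Since S_m is countable and compact, the space

Π_m = C_k(S_m, 2^ω) × (ℬ_m)^{S_m}

is Polish.

Suppose that 𝒲 is coherent and that each z ∈ Z has been assigned a set U_z ∈ 𝒲 containing z. A point (f, O) ∈ Π_m is an *r-code* if, for every s ∈ S_m,

f(s) ∈ Z_r,  s ∈ O(s),  and  f[O(s)] ⊆ U_{f(s)}.

Its *range* is f[S_m]. If f : S_m → Z is continuous, then (f, O) is an r-code for some O and r. Hence every nonempty compact subset of Z is the range of a code.

### 2.3. The extension step

**Lemma 1.** Let Q be a nonempty perfect Polish space, let S be countable, and let e_s : Q → 2^ω be continuous for s ∈ S. Let Y ⊆ 2^ω have size less than 𝔠. Then there is q ∈ Q such that, for each s ∈ S, either e_s(q) ∉ Y or e_s is constant on a neighbourhood of q.

*Proof.* Let L_s be the open set of points near which e_s is constant, and put

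R_s = {(q, q′) ∈ Q² : q ∉ L_s and e_s(q) = e_s(q′)}.

This set is closed. If it contained a nonempty open box G × G′, then e_s would be constant on G. This would give G ⊆ L_s, contrary to the definition of R_s. So ⋃_s R_s is meagre.

By Mycielski's theorem [13, 19.1], there is a Cantor set D ⊆ Q such that no pair of distinct points of D lies in ⋃_s R_s. Thus, for each (s, y) ∈ S × Y, at most one q ∈ D ∖ L_s satisfies e_s(q) = y. Since |S × Y| < 𝔠, some q ∈ D avoids all these exceptions. ∎

**Lemma 2.** Let 𝒲 be coherent with |Z(𝒲)| < 𝔠. Let A ⊆ Π_m be a nonempty set of r-codes with no isolated points. Then there is a coherent 𝒲′ ⊇ 𝒲, with at most one new member, such that some compact subset of Z(𝒲′) contains the ranges of infinitely many members of A.

*Proof.* Write Z = Z(𝒲) and S = S_m. Apply Lemma 1 to the closure Q of A, the set Y = Z, and the evaluations e_s(f, O) = f(s). Let (g, O) ∈ Q be the resulting point.

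Choose distinct (f_n, O_n) ∈ A converging to (g, O). Define a continuous map H : (ω+1) × S → 2^ω by

H(n, s) = f_n(s),  H(ω, s) = g(s).

*Claim.* If H(t) ∈ Z, then H(t) ∈ Z_r, and H maps some neighbourhood of t into U_{H(t)}.

For t = (n, s) with n < ω, use the neighbourhood {n} × O_n(s).

Now let t = (ω, s) with g(s) ∈ Z. Then e_s is constant near (g, O) in Q. Since ℬ_m is discrete, there is n₀ such that

f_n(s) = g(s) and O_n(s) = O(s) for all n ≥ n₀.

Therefore g(s) ∈ Z_r, s ∈ O(s), and f_n[O(s)] ⊆ U_{g(s)} for n ≥ n₀. The set U_{g(s)} is closed in 2^ω, so it also contains g[O(s)]. The neighbourhood [n₀, ω] × O(s) proves the claim.

By the claim, H⁻¹[Z] is open, and H restricts to a continuous map from H⁻¹[Z] into the subspace Z_r of Z.

Let K be the range of H and put N = K ∖ Z. Then N is the image under g of a closed subset of S. So N is countable and compact, and N^(m+1) = ∅. If N is empty, then K is compact in Z and we take 𝒲′ = 𝒲.

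Suppose that N is nonempty. The sets

V_k = {x ∈ 2^ω : d(x, N) = 2^{−k}},  k < ω,

are clopen in 2^ω and partition 2^ω ∖ N. Each H⁻¹[V_k] is a compact subset of H⁻¹[Z]. Hence K ∩ V_k is a compact subset of Z_r. Choose a compact open subset E_k of Z with

K ∩ V_k ⊆ E_k ⊆ V_k ∩ Z_r,

and put

W = N ∪ ⋃_k E_k.

Then W is countable and contains K. It is closed in 2^ω, because its complement is ⋃_k (V_k ∖ E_k).

Each E_k = W ∩ V_k is open in W and satisfies E_k^(r+1) = ∅. Thus W^(r+1) ⊆ N, and so W^(r+m+2) = ∅.

Finally, let W′ ∈ 𝒲. Since W′ misses N, we have W ∩ W′ = ⋃_k (E_k ∩ W′). Each E_k ∩ W′ is open in Z. It is therefore relatively open in W′ and in E_k, and hence in W.

So 𝒲′ = 𝒲 ∪ {W} is coherent, and W is the required compact set. ∎

### 2.4. The recursion

Enumerate 2^ω as {x_α : α < 𝔠}. Consider the triples (m, r, A) in which A is a nonempty countable subset of Π_m without isolated points. There are 𝔠 of them. List them as (m_α, r_α, A_α), α < 𝔠, so that each occurs cofinally often.

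We build an increasing sequence of coherent families 𝒲_α, starting with the empty family and taking unions at limits. Stage α has two steps.

1. If A_α consists of r_α-codes for 𝒲_α, extend the family by Lemma 2.
2. If x_α is still uncovered, add {x_α}. This preserves coherence.

When a point z is first covered, let U_z be the member just added. This assignment never changes.

Each stage adds at most two countable sets. So |Z(𝒲_α)| < 𝔠 for all α < 𝔠, as Lemma 2 requires.

Let Z = Z(⋃_α 𝒲_α). Its underlying set is 2^ω. By §2.1, it is locally compact and satisfies assertion 1 of Theorem A.

To prove assertion 2, let ℱ be an uncountable family of nonempty compact subsets of Z. Choose one code for each member of ℱ. For some m and r, uncountably many of the chosen codes are r-codes in Π_m. Every uncountable subset of a Polish space contains a nonempty countable set without isolated points. Let A be such a set of chosen r-codes.

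The ranges of the members of A contain only countably many points altogether. Since cf 𝔠 > ω, these points are all covered before some stage. From then on A consists of r-codes, because ranks and the sets U_z do not change.

The triple (m, r, A) occurs at a later stage. At that stage, the ranges of infinitely many members of A are placed in one compact set, which remains compact in Z. These ranges are distinct members of ℱ. This proves Theorem A. ∎

## 3. Proof of Corollary B

Let P = 𝒦(Z) × ω with the product order. An uncountable subset of P has uncountably many elements with the same second coordinate. So P has calibre (ω₁, ω) by Theorem A.

**Part 1.** Let Y = Z ∪ {∞} be the one-point compactification of Z. It has cardinality 𝔠, and Y^(ω) ⊆ {∞}. Thus Y is scattered of height at most ω.

The assignment (K, n) ↦ Y ∖ K is a P-base at ∞. At z ∈ Z, use

(K, n) ↦ {x ∈ U_z : d(x, z) ≤ 2^{−n}}.

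Since Y is uncountable, its height is not finite, by the theorem of Dow and Feng quoted in §1. So its height is ω.

**Part 2.** For z ∈ Z, put z⁰ = (∞, z) and z¹ = (z, z). Let

X = {z⁰, z¹ : z ∈ Z} ⊆ Y × 2^ω.

The identity map Z → 2^ω is continuous, so its graph is closed in Z × 2^ω. Hence X is closed in Y × 2^ω and is compact.

The projection π : X → 2^ω has two-point fibres. Every point of X is therefore a G_δ, so X is first countable. The map z ↦ z¹ embeds Z in X. As Z is uncountable and locally countable, it is not second countable. So X is not metrizable.

For (K, n) ∈ P, put

F_(K,n) = {(x, y) ∈ X² : d(πx, πy) ≥ 2^{−n}} ∪ {(z⁰, z¹), (z¹, z⁰) : z ∈ K}.

The first set is closed in X², and the second is a union of two continuous images of K. Thus F_(K,n) is compact. These sets increase with (K, n), and their union is X² ∖ Δ. ∎

## 4. Proof of Theorem C

Fix κ as in Theorem C and put λ = κ⁺ = 2^κ.

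Call a set R ⊆ X² *good* if the closure of every countable subset of R misses Δ. We construct a compact space X of size λ and tightness at least λ such that X² ∖ Δ is a union of κ good sets. We then index these sets by a metric space whose compact subsets are countable.

### 4.1. The compact space

Let Ω = λ + 1. For A ⊆ Ω with λ ∈ A, define

r_A(x) = min{a ∈ A : a ≥ x}.

Say that A *supports* E ⊆ Ω if x ∈ E ⇔ r_A(x) ∈ E for all x ∈ Ω. If A ⊆ B, then r_A ∘ r_B = r_A. So every superset of a support is a support.

It follows that the sets with a countable support form a σ-algebra Σ. It contains every interval [0, a].

Let X be the Stone space of Σ, and write Ê for the clopen set corresponding to E ∈ Σ. Identify x ∈ Ω with the ultrafilter {E ∈ Σ : x ∈ E}. For S ⊆ Ω, a point u ∈ X lies in cl S exactly when every member of u meets S.

Since λ is regular and uncountable, every E ∈ Σ containing the point λ contains an interval (γ, λ] with γ < λ. So λ ∈ cl [0, λ). Every subset of [0, λ) of size at most κ lies in some [0, a] with a < λ, and its closure therefore omits λ. Hence **t(X) ≥ λ**.

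**Lemma 3.** Each u ∈ X lies in the closure of a set S_u ⊆ Ω of size at most 𝔠. Consequently |X| = λ.

*Proof.* Suppose that u has no such set. For each countable R ⊆ Ω, choose E_R ∈ u disjoint from R, and a countable support A_R of E_R. Closing off in ω₁ steps gives a set S of size at most 𝔠 such that λ ∈ S and A_R ⊆ S for every countable R ⊆ S.

Choose E ∈ u disjoint from S, with countable support A. Put R = r_S[A].

Let x ∈ E and a = r_A(x). Then [x, a] ⊆ E, so [x, a] misses S. Hence r_S(x) = r_S(a) ∈ R. Since S supports E_R and E_R misses R, we get x ∉ E_R. Thus E and E_R are disjoint members of u, a contradiction.

Each cl S_u has size at most 2^{2^𝔠} < κ. So λ ≤ |X| ≤ λ^𝔠 · κ = λ. ∎

Call D ⊆ X *ω-discrete* if every countable subset of D is discrete.

**Lemma 4.** X is a union of fewer than κ sets that are ω-discrete.

*Proof.* We use Fodor's set mapping theorem [10]. It says that if μ is infinite and Φ(u) ⊆ X has size less than μ for each u ∈ X, then X is a union of at most μ free sets. Here D is *free* if v ∉ Φ(u) for all distinct u, v ∈ D.

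Apply this with Φ(u) = cl S_u and μ = (2^{2^𝔠})⁺ < κ. Let D be free, let u ∈ D, and let v_n ∈ D ∖ {u} for n < ω. Choose E_n ∈ v_n disjoint from S_u. Then E = ⋃_n E_n belongs to Σ and misses S_u. So Ê contains every v_n and omits u. Thus D is ω-discrete. ∎

### 4.2. Covering by good sets

The next lemma is the standard separation argument associated with Frolík.

**Lemma 5.** If A, B ⊆ X are countable and A ∩ cl B = ∅ = B ∩ cl A, then cl A ∩ cl B = ∅. In particular, the closure of a countable discrete set D₀ ⊆ X is βD₀.

*Proof.* We may assume that A = {a_n : n < ω} and B = {b_n : n < ω}. Choose E_n ∈ a_n belonging to no member of B, and G_n ∈ b_n belonging to no member of A. The sets

⋃_n (E_n ∖ ⋃_{k≤n} G_k)  and  ⋃_n (G_n ∖ ⋃_{k≤n} E_k)

are disjoint members of Σ. The first belongs to every a_n and the second to every b_n. This proves the first assertion.

It follows that disjoint subsets of D₀ have disjoint closures, which gives the second. ∎

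**Lemma 6.** If D, D′ ⊆ X are ω-discrete, then (D × D′) ∖ Δ is covered by κ good sets.

*Proof.* Write [D] for the union of the closures of the countable subsets of D. By Lemma 5, the set

(D ∖ [D′]) × (D′ ∖ [D])

is good. By symmetry, it remains to cover the pairs (u, v) ∈ D × D′ with u ≠ v and v ∈ [D].

Since |D| ≤ 2^κ, there is an injection f of D into the Cantor cube {0,1}^κ. For each countable D₀ ⊆ D, the restriction f|D₀ extends continuously to cl D₀ = βD₀. These extensions are compatible, so they define a map f* : [D] → {0,1}^κ.

For ξ < κ, put

R_ξ = {(u, v) ∈ D × [D] : f*(u)(ξ) ≠ f*(v)(ξ)}.

A countable subset of R_ξ lies in some (cl D₀)². On that square, the displayed inequality defines a closed set missing Δ. So R_ξ is good.

The remaining pairs form the set

R = {(u, v) ∈ D × (D′ ∩ [D]) : u ≠ v and f(u) = f*(v)}.

We show that R is good. Since f is injective, (u, v) ∈ R implies that v ∉ D and that v determines u.

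Take countably many distinct pairs (u_n, v_n) ∈ R. The points v_n are distinct and form a discrete set. Choose a countable D₀ ⊆ D containing every u_n and having every v_n in its closure. Regard the v_n as nonprincipal ultrafilters on D₀.

Choose B_n ⊆ D₀ belonging to v_n and to no other v_k. Put

A_n = B_n ∖ ({u_n} ∪ ⋃_{k<n} B_k).

The sets A_n are pairwise disjoint, A_n ∈ v_n, and u_n ∉ A_n.

Form a graph on D₀ by joining each x ∈ A_n to u_n. Every nonempty finite subgraph has at most as many edges as vertices, and so has a vertex of degree at most two. By induction and compactness, the graph has a proper colouring c : D₀ → {0,1,2}. (This is the three-set lemma of de Bruijn–Erdős and Katětov.)

Let c* be the continuous extension of c to βD₀. The colour c(u_n) does not occur on A_n, so c*(v_n) ≠ c*(u_n). All the pairs (u_n, v_n) therefore lie in

{(x, y) ∈ (βD₀)² : c*(x) ≠ c*(y)},

which is compact and misses Δ. ∎

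By Lemmas 4 and 6, we can write X² ∖ Δ = ⋃_{ξ<κ} T_ξ, where each T_ξ is nonempty and good.

### 4.3. The metric space

The following fact is standard.

**Lemma 7.** There is a metric space M₀ of size κ⁺ and weight at most κ in which every compact set is countable.

*Proof.* Choose infinite regular cardinals κ₀ < κ₁ < … with supremum κ. Give ∏_n κ_n the product of the discrete topologies. It is metrizable of weight κ. Write f <* g if f(n) < g(n) for all but finitely many n.

Every subfamily of size at most κ is <*-bounded. Indeed, write it as an increasing union of sets ℱ_n with |ℱ_n| < κ_n, and take g(n) = sup{f(n) + 1 : f ∈ ℱ_n}. So there is a <*-increasing sequence of length κ⁺. Let M₀ be its range.

An uncountable compact subset of M₀ would contain a Cantor set. On that set, <* would be a Borel well-ordering. But no well-ordering of a nonempty perfect Polish space has the Baire property [13, 8.48]. ∎

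Let M = κ × M₀, with κ discrete. This is a metrizable space of weight κ. Since |X| = κ⁺, there is a function ψ : M → X² ∖ Δ that maps {ξ} × M₀ onto T_ξ for each ξ < κ. For K ∈ 𝒦(M), let F_K be the closure of ψ[K] in X².

The set K is countable and meets only finitely many of the sets {ξ} × M₀. Since each T_ξ is good, the compact set F_K misses Δ. The sets F_K increase with K and cover X² ∖ Δ. So X has an M-diagonal, and Theorem C is proved. ∎

Under GCH, this determines the answer to Problem 3 at every cardinal.

**Corollary D (GCH).** For an infinite cardinal κ, the following are equivalent.

1. Every compact space with an M-diagonal, for a metric space M of weight at most κ, has weight at most κ.
2. Either κ = ω or cf κ > ω.

*Proof.* If κ > ω and cf κ = ω, then Theorem C shows that statement 1 fails. For κ = ω, statement 1 is the theorem of [12].

If cf κ > ω, then |𝒦(M)| ≤ κ^ω = κ. So the diagonal of a compact space with an M-diagonal is an intersection of at most κ open sets. A compact space with this property has weight at most κ. ∎
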